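\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Crit}{\mathcal{C}}
\newcommand{\NV}{\mathrm{NV}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{reducedmain}{Reduced Main Theorem}
\newtheorem*{mane}{Ma\~n\'e's theorem}
\newtheorem*{koebe}{One-sided Koebe principle}
\numberwithin{equation}{section}

\begin{document}
\title[Summability and Collet-Eckmann: a short proof]{A short proof that summability implies Collet-Eckmann almost surely}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gao and Shen's extension of Jakobson's theorem: in a transversal one-parameter family of multimodal interval maps, a summable parameter is a density point of Collet-Eckmann parameters with strong polynomial recurrence. The only dynamical results quoted are Ma\~n\'e's theorem and the Koebe principle for the unperturbed map.
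\end{abstract}
\maketitle

\section{Introduction}
Jakobson~\cite{J} proved that stochastic behavior occurs with positive probability in natural families of interval maps. Other proofs and extensions include those of Benedicks and Carleson~\cite{BC} and Tsujii~\cite{T}. Gao and Shen~\cite{GS} showed that the map being perturbed need only be summable. The purpose of this paper is to prove their theorem, in full, by a shorter argument.

We first recall their setting. Let $f:[0,1]\to[0,1]$ be $C^1$, with critical set $\Crit(f)$. The \emph{summability condition} (SC) and the \emph{Collet-Eckmann condition} (CE) require, respectively, that
$$\sum_{n\ge0}\frac1{|Df^n(f(c))|}<\infty\qquad\text{and}\qquad\liminf_{n\to\infty}\frac1n\log|Df^n(f(c))|>0$$
for all $c\in\Crit(f)$. The \emph{strong polynomial recurrence condition} (SPR) requires that
$$\inf_{n\ge1}n^\beta\dist(f^n(c),\Crit(f))>0\quad\text{for all $c\in\Crit(f)$ and $\beta>1$}.$$
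Write $f\in\mathcal A$ if all periodic orbits of $f$ are hyperbolic repelling, $\Crit(f)\subset(0,1)$, $f$ is $C^3$ off $\Crit(f)$, and near each critical point $c$ we have $|f(x)-f(c)|=|\varphi(x)|^{\ell_c}$, where $\ell_c>1$ and $\varphi$ is a $C^3$ diffeomorphism of $\R$ vanishing at $c$. A $C^1$ family $F(x,t)=f_t(x)$ of self-maps of $[0,1]$ with $f_0\in\mathcal A$ is \emph{regular} if:
\begin{enumerate}
\item $F$ is $C^2$ wherever $\partial_xF\neq0$;
\item the critical points of $f_t$ are given by finitely many $C^2$ functions $c_1(t)<c_2(t)<\cdots$ with values in $(0,1)$;
\item within a fixed distance of $c_i(t)$ we have $|f_t(x)-f_t(c_i(t))|=|\varphi_{i,t}(x)|^{\ell_i}$, where $\ell_i>1$ and $\varphi_{i,t}$ is a $C^2$ family of diffeomorphisms of $\R$ vanishing at $c_i(t)$.
\end{enumerate}
Lebesgue measure is denoted by $|\cdot|$.

\begin{mainthm}[Gao--Shen]
Let $(f_t)_{t\in[-1,1]}$ be a regular family. Suppose that $f_0$ satisfies (SC) and that the condition
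$$(\NV_t)\qquad\sum_{j=0}^\infty\frac{\partial_tF(f_t^j(c),t)}{Df_t^j(f_t(c))}\ne0\quad\text{for all }c\in\Crit(f_t)$$
holds at $t=0$. Then the set $\mathscr Z$ of parameters at which (CE), (SPR) and $(\NV_t)$ all hold satisfies
$$\lim_{\eps\to0}\frac{|\mathscr Z\cap[-\eps,\eps]|}{2\eps}=1.$$
\end{mainthm}

We obtain (SPR) in the form $\dist(f_t^n(c),\Crit(f_t))\ge n^{-1}(\log n)^{-C(t)}$ for $n\ge3$.

The proof in~\cite{GS} starts from Shen's expansion estimates for random perturbations~\cite{S}, which rest on backward contraction~\cite{BRSS} and on carefully selected binding periods. It goes on to analyze free and essential returns, and measures the bad parameters by means of nested families of boxes centered at critical relations. Finally it reaches (SPR) by applying the whole argument again at other base parameters. We use no result of~\cite{GS} or~\cite{S}. Three changes make the proof shorter.

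First, expansion of $f_t$ outside a critical neighborhood follows from an induction on the size of the neighborhood: small distortion at one scale forces expansion at that scale, which gives small distortion at the next. No binding periods have to be selected or concatenated there. Second, we exclude parameters according to the jumps of one increasing sequence, the logarithm of the distortion sum of a critical value. When jumps are indexed by their starting level rather than by time, the excluded measure is estimated by counting intervals of equal length. Third, one telescoping inequality bounds the depths of returns by the jumps. It replaces the analysis of essential returns and also leads to (SPR).

Much of the framework is inherited. Binding and exclusion by large deviations go back to~\cite{BC}. The condition $(\NV_t)$, and the use of the distortion sum to determine the size of parameter intervals, come from~\cite{T}. The normalization, the uniform summability that we call tameness, and Lemma~\ref{lem:trans} follow~\cite{GS}. Lemma~\ref{lem:dist} merges distortion lemmas of~\cite{T,S,GS}. The statement of Proposition~\ref{pro:outside} collects what we need of \cite[Theorem~1 and Proposition~5.6]{S} and \cite[Proposition~3.1]{GS}. For the unperturbed map, Lemma~\ref{lem:base} and its proof by descending through scales are essentially in~\cite{S}, and our use of the Koebe principle in it imitates~\cite{BRSS}.

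In \S\ref{sec:red} we define the set of parameters to be kept and state a Reduced Main Theorem about it. We study the dynamics of these parameters in \S\ref{sec:phase} and their measure in \S\ref{sec:para}.

\section{Reduction}\label{sec:red}

\subsection{Normalization}
Only small $t$ matter, and we may assume the following:
\begin{itemize}
\item the critical set $\Crit$ is independent of $t$, and $|f_t(x)-f_t(c)|=|x-c|^{\ell_c}$ on a fixed neighborhood of each $c\in\Crit$;
\item $|\partial_tF|\le1$.
\end{itemize}
Indeed, by (SC) the orbits of the critical values of $f_0$ avoid the critical points. Conjugate by a $C^2$ family of diffeomorphisms $h_t$ equal to $c_i(0)\pm\varphi_{i,t}$ near $c_i(0)$ and to the identity near the critical values of $f_0$, and then rescale $t$. Near $c_i(0)$ the chart $\varphi_{i,0}$ agrees up to sign with the $C^3$ chart of $f_0$. So $h_0$ can be taken $C^3$, and $f_0$ remains in $\mathcal A$. The growth and recurrence conditions are unaffected. For summable $f_t$, formula~\eqref{eq:M} below shows that each sum in $(\NV_t)$ is only multiplied by a non-zero factor.

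Put $f=f_0$, $\ell=\max_c\ell_c$ and $d(x)=\dist(x,\Crit)\le1$. Off $\Crit$, the normalization gives
\begin{equation}\label{eq:log}
\big|\partial_x\log|Df_t(x)|\big|\le C/d(x),\qquad\big|\partial_t\log|Df_t(x)|\big|\le C.
\end{equation}

\subsection{Tame parameters and jumps}
Let $|t|\le\eps$. For an orbit $x_i=f_t^i(x)$ put
$$D_i=|Df_t^i(x)|,\quad P_i=\frac{D_i}{d(x_i)},\quad A_n=\sum_{0\le i<n}P_i,\quad B_n=1+\eps A_n,\quad\lambda_n=\lfloor\log B_n\rfloor,$$
with $P_i=\infty$ if $x_i\in\Crit$. We write $D_i(x)$ and so on to indicate the starting point. When $x=f_t(c)$ with $c\in\Crit$ and $t$ varies, we write $D_i^c(t)$ and so on, and $\xi_i^c(t)=x_i$. By the chain rule,
\begin{equation}\label{eq:M}
\frac{(\xi_n^c)'(t)}{Df_t^n(f_t(c))}=\sum_{j=0}^n\frac{\partial_tF(f_t^j(c),t)}{Df_t^j(f_t(c))}=:M_n^c(t).
\end{equation}
Fix the constants
$$\sigma=\frac16\min_c|M^c_\infty(0)|,\quad W_c=\sum_{i\ge0}\frac1{D_i^c(0)},\quad W=\sigma+\max_cW_c,\quad\eta=\frac1{10\ell^2}.$$
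Call $t$ \emph{$n$-tame} if $\sum_{i\le n}1/D_i^c(t)\le W_c+\sigma$ for all $c\in\Crit$.

\begin{lem}\label{lem:trans}
There is $N$ with the following property for all small $\eps$. If $t,t'\in[-\eps,\eps]$, $n\ge N$, $t$ is $n$-tame and $D_i^c(t')\ge D_i^c(t)/2$ for all $i\le n$, then $|M_n^c(t')|\ge\sigma$.
\end{lem}
\begin{proof}
Choose $N$ so that $\sum_{i\le N}1/D^c_i>W_c-\sigma$ and $|M^c_N|>5\sigma$ at the parameter $0$, and hence on $[-\eps,\eps]$. Then $\sum_{N<i\le n}1/D_i^c$ is at most $2\sigma$ at $t$, and so at most $4\sigma$ at $t'$. This sum bounds $|M_n^c-M_N^c|$.
\end{proof}

The sequence $\lambda_n^c(t)$ is non-decreasing and starts at $0$. Fix an integer $R\ge3$. For an integer $a\ge0$, define the \emph{jump from level $a$} by
$$X_a^c(t)=\lambda_{n+1}^c(t)-a\quad\text{if $t$ is $n$-tame, $\lambda_n^c(t)=a$ and $\lambda_{n+1}^c(t)\ge a+R$}.$$
There is at most one such $n$. If there is none, put $X_a^c(t)=0$. Let $\Omega(\eps,R)$ be the set of $t\in[-\eps,\eps]$ such that, for each $c\in\Crit$,
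\begin{align}
\sum_{a<k}X_a^c(t)&\le\eta k&&\text{for all }k\ge1,\label{eq:J1}\\
X_a^c(t)&\le\log a+2\log\log a&&\text{for all large }a.\label{eq:J2}
\end{align}

\begin{reducedmain}
For a normalized family as in the Main Theorem:
\begin{enumerate}
\item[(i)] for each $R\ge3$, we have $\Omega(\eps,R)\subset\mathscr Z$ for all small $\eps$;
\item[(ii)] for each $\gamma>0$ there is $R$ such that $|\Omega(\eps,R)|\ge2\eps(1-\gamma)$ for all small $\eps$.
\end{enumerate}
\end{reducedmain}

\begin{proof}[Proof of the Main Theorem]
Given $\gamma>0$, take $R$ from (ii). By (i), the lower density of $\mathscr Z$ at $0$ is at least $1-\gamma$.
\end{proof}

\noindent{\bf Notation.}
Put $\rho(x)=|Df(x)|\,d(x)$ and $U_\delta=\{\rho\le\delta\}$. For small $\delta$, the set $U_\delta$ consists of the closed intervals of radius $r_c(\delta)=(\delta/\ell_c)^{1/\ell_c}$ about the points $c\in\Crit$. If $x_n$ lies in the interval about $c$, we put
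$$Q_n^\delta(x)=D_n(x)/r_c(\delta).$$
In that case
$$D_n\le Q_n^\delta\le P_n,\qquad D_{n+1}=\rho(x_n)P_n\ \ (x_n\ne c),\qquad|x_{n+1}-f_t(c)|\le\rho(x_n).$$
In particular $|x_{n+1}-f(c)|\le2\delta$ if $|t|\le\delta$. We shall also use that, for fixed $G\ge1$ and small $\delta$,
\begin{equation}\label{eq:near}
|z-c|\le Gr_c(\delta)\quad\Longrightarrow\quad z\in U_{G^\ell\delta}\ \text{ and }\ |Df(z)|\le G^\ell\delta/r_c(\delta).
\end{equation}

\section{Expansion in the phase space}\label{sec:phase}
After listing our tools, we describe orbits outside $U_\eps$ for every $|t|\le\eps$ (Proposition~\ref{pro:outside}). We then control the returns of the critical orbits to $U_\eps$ for $t\in\Omega(\eps,R)$ (Propositions~\ref{pro:depth} and~\ref{pro:rec}).

\subsection{Tools}
The following two results are the ones we quote.

\begin{mane}
For each $\delta>0$ there is $\chi>0$ such that $D_n(x)\ge\chi e^{\chi n}$ whenever $|t|\le\chi$ and $\rho(x_i)\ge\delta$ for all $i<n$.
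\end{mane}
For $t=0$ see~\cite{M} or \cite[\S III.5]{MS}. The statement extends to small $t$ by compactness, since it amounts to the expansion of one fixed iterate.

\begin{koebe}
Let $g\in\mathcal A$ map $\{0,1\}$ into itself. There is $C_0\ge1$ such that if $g^m$ maps an open interval with endpoints $a,b$ diffeomorphically onto an interval of length at most $1/C_0$, then
$$|Dg^m(b)|\le C_0|Dg^m(z)|$$
for every $z$ between $a$ and $b$ with $|g^m(z)-g^m(b)|\le|g^m(z)-g^m(a)|$.
\end{koebe}
This is the usual consequence \cite[\S IV.1]{MS} of cross-ratio bounds, which for $C^3$ maps come from~\cite{SV}; see also~\cite{BRSS}.

The next lemma provides all comparisons between orbits, in phase space and in parameter space.

\begin{lem}\label{lem:dist}
There is $\theta\in(0,1/8]$ with the following property. Consider the $f_t$-orbit of $x$ and the $f_{t'}$-orbit of $y$. Suppose that $\Delta>0$ satisfies
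$$|x-y|+2W|t-t'|\le\Delta\quad\text{and}\quad\Delta A_n(x)\le\theta.$$
If $t\neq t'$, suppose also that $\sum_{i\le n}1/D_i\le W$ for at least one of the two orbits. Then
\begin{equation}\label{eq:dist}
\tfrac12D_i(x)\le D_i(y)\le2D_i(x),\qquad|x_i-y_i|\le2\Delta D_i(x)\qquad(i\le n).
\end{equation}
Moreover $\sum_{i<n}|\log(d(y_i)/d(x_i))|\le\frac12$ and $\frac14A_n(x)\le A_n(y)\le4A_n(x)$.
\end{lem}
\begin{proof}
Put $\alpha_i=\Delta P_i(x)$, so that $\sum_{i<n}\alpha_i\le\theta$. Assume~\eqref{eq:dist} for all $i\le m$, where $m<n$. For these $i$ we have $|x_i-y_i|\le2\alpha_id(x_i)$. We also have $|t-t'|\le\alpha_i$, because $1/D_i(x)\le2W$ if $t\ne t'$. By~\eqref{eq:log}, on $[x_i,y_i]$ the function $|Df_{t'}|$ is within a factor $e^{C\alpha_i}$ of $|Df_t(x_i)|$. Choose $\theta$ with $e^{C\theta}\le2$. The first part of~\eqref{eq:dist} follows for $i=m+1$.

Next, the numbers $z_i=|x_i-y_i|/D_i(x)$ satisfy
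$$z_{i+1}\le e^{C\alpha_i}z_i+|t-t'|/D_{i+1}(x)\qquad(i\le m).$$
Hence $z_{m+1}\le2(|x-y|+2W|t-t'|)\le2\Delta$, and~\eqref{eq:dist} follows by induction. The last assertions hold because $|\log(d(y_i)/d(x_i))|\le4\alpha_i$.
\end{proof}

\subsection{Induction on scales}
\begin{pro}\label{pro:outside}
Given $L\ge6$, for each small $\eps$ there is $\chi>0$ such that the following hold whenever $|t|\le\eps$, $c\in\Crit$ and $y_i\notin U_\eps$ for $0\le i<n$.
\begin{enumerate}
\item[(a)] If $y_n\in U_\eps$, then $A_n(y)\le Q_n^\eps(y)/L$.
\item[(b)] If $y_n\in U_\eps$ and $|y-f(c)|\le2\eps$, then $\eps Q_n^\eps(y)\ge L$.
\item[(c)] If $|y-f(c)|\le2\eps$, then $\sum_{i\le n}1/D_i(y)\le W_c+\sigma/2$.
\item[(d)] $D_n(y)\ge\chi e^{\chi n}$.
\end{enumerate}
\end{pro}

Call $(x,n)$ a \emph{$\delta$-landing} if $x_n\in U_\delta$ and $\rho(x_i)\ge\delta$ for all $i<n$. Let $\kappa_t(\delta)$ be the supremum, over all $\delta$-landings of $f_t$, of
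\begin{equation}\label{eq:kappa}
\frac{A_n(x)}{Q_n^\delta(x)}=\sum_{i<n}\frac{r_c(\delta)}{d(x_i)D_{n-i}(x_i)},
\end{equation}
where $c$ is the critical point near $x_n$. Put $\theta_1=\theta/(4W)$ and $K=(4/\theta_1)^\ell$.

\begin{lem}\label{lem:step}
Let $L\ge2$. Suppose that
\begin{equation}\label{eq:E}
Q_n^\delta(x)\ge LP_0(x)
\end{equation}
whenever $\delta/K\le\rho(x)\le\delta$ and $n\ge1$ is the first return time of $x$ to $U_\delta$ under $f_t$. Then
$$\kappa_t(\delta/K)\le\frac{\theta_1}2\Big(\kappa_t(\delta)+\frac1L\Big).$$
\end{lem}
\begin{proof}
Let $(x,n)$ be a $\delta/K$-landing which visits $U_\delta$ at the times $n_1<\dots<n_m=n$. By~\eqref{eq:E} and the chain rule, $Q^\delta_{n_{k+1}}\ge LP_{n_k}\ge2Q^\delta_{n_k}$. Therefore
$$A_n\le(\kappa_t(\delta)+1/L)\sum_kQ^\delta_{n_k}\le2(\kappa_t(\delta)+1/L)\,Q_n^\delta .$$
Finally $Q_n^\delta\le K^{-1/\ell}Q_n^{\delta/K}$.
\end{proof}

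\begin{lem}\label{lem:base}
$\kappa_0(\delta)\to0$ as $\delta\to0$.
\end{lem}
\begin{proof}
By Ma\~n\'e's theorem and~\eqref{eq:kappa}, $\kappa_0$ is bounded on compact ranges of scales. It therefore suffices to prove~\eqref{eq:E} for $t=0$, any fixed $L$ and all small $\delta$, since Lemma~\ref{lem:step} then gives $\limsup_{\delta\to0}\kappa_0(\delta)\le1/L$.

We may apply the Koebe principle after extending $f$ to an interval with invariant boundary. To do this, attach a short collar at each endpoint whose orbit leaves $\{0,1\}$. Continue $f$ over each collar without critical points, so that the new endpoint $e$ goes to an endpoint of the enlarged interval and $|f(x)-f(e)|\ge\mu|x-e|$ on the collar, for some $\mu>1$. Any new periodic points are then repelling endpoints.

Let $x,n$ be as in~\eqref{eq:E}, with $x_n$ near $c$, and put $r=r_c(\delta)$. Let $u\le C_0Lr$ be maximal such that $f^n$ maps an open interval $J\ni x$ diffeomorphically onto $(x_n-u,x_n+u)$.

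Suppose $u<C_0Lr$. Then for some $i<n$ an endpoint of $f^i(J)$ is a critical point. Let $v$ be its image and $m=n-i-1$. Since $\rho(x_i)\ge\delta/K$, we have $|x_{i+1}-v|\ge\delta/(K\ell)$. The Koebe principle on $f^{i+1}(J)$ and the mean value theorem on $[x_{i+1},v]$ give $|Df^m(v)|\le C_0uK\ell/\delta$. By~\eqref{eq:near} with $G=C_0L+1$,
$$f^m(v)\in U_{G^\ell\delta}\quad\text{and}\quad|Df^{m+1}(v)|\le C_0^2LK\ell G^\ell.$$
By (SC), the second relation bounds $m$ independently of $\delta$. The first is then impossible for small $\delta$.

So $u=C_0Lr$. For $z\in J$, apply the Koebe principle between $z$ and the endpoint of $J$ on the other side of $x$. This gives $|Df^n(z)|\le C_0D_n(x)$. As $J$ contains no critical point, $d(x)\ge u/(C_0D_n(x))=L/Q_n^\delta(x)$, which is~\eqref{eq:E}.
\end{proof}

For $t\ne0$ we obtain~\eqref{eq:E} from the smallness of $\kappa_t(\delta)$ itself.

\begin{lem}\label{lem:scales}
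Given $L\ge6$, there are $\delta_0>0$ and numbers $w_n\ge0$ with $\sum_nw_n\le1/(KL)$ such that the following hold for small $\eps$ and $|t|\le\eps\le\delta\le\delta_0$. First,
\begin{equation}\label{eq:small}
\kappa_t(\delta)\le\theta_1/L.
\end{equation}
Second, if $(y,n)$ is a $\delta$-landing and $|y-v|\le2\delta'$, where $v\in f(\Crit)$ and $\delta'\ge\eps$, then
\begin{equation}\label{eq:dich}
1/Q_n^\delta(y)\le\max(\delta'/L,\ \delta w_n).
\end{equation}
\end{lem}
\begin{proof}
Put $G=9WL$, and let $w_n$ be the sum of $2G^\ell/|Df^{n+1}(v)|$ over those $v\in f(\Crit)$ for which $f^n(v)\in U_{G^\ell\delta_0}$. Each $w_n$ vanishes once $\delta_0$ is small. By (SC) and Lemma~\ref{lem:base} we can fix $\delta_0$ so that $\sum w_n\le1/(KL)$ and $\kappa_0\le\theta_1/(2L)$ on $(0,\delta_0]$.

We first show that~\eqref{eq:small} implies~\eqref{eq:dich} at the same scale. Suppose that $\delta'Q_n^\delta(y)<L$. Then $\delta'A_n(y)\le\theta_1$, so Lemma~\ref{lem:dist}, with $\Delta=4W\delta'$, compares the $f_t$-orbit of $y$ with the $f$-orbit of $v$. If $y_n$ is near $c$, we get
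$$|Df^n(v)|\le2D_n(y),\qquad|f^n(v)-c|\le8W\delta'D_n(y)+r_c(\delta)\le Gr_c(\delta).$$
By~\eqref{eq:near}, $v$ contributes to $w_n$, and $|Df^{n+1}(v)|\le2G^\ell\delta Q_n^\delta(y)$. This proves~\eqref{eq:dich}.

Next, \eqref{eq:small} passes from $\delta$ to $\delta/K$ as long as $\delta/K\ge\eps$. Indeed, for $x,n$ as in~\eqref{eq:E}, apply~\eqref{eq:dich} to $(x_1,n-1)$ with $\delta'=\rho(x)$. Since $\delta w_{n-1}\le\delta'/L$, we obtain
$$Q_n^\delta(x)=P_0(x)\,\delta'Q_{n-1}^\delta(x_1)\ge LP_0(x).$$
Lemma~\ref{lem:step} now gives $\kappa_t(\delta/K)\le\theta_1/L$.

It remains to check~\eqref{eq:small} for $\delta\in[\delta_0/K,\delta_0]$ and small $t$. By Ma\~n\'e's theorem there is a fixed $m$ such that the terms of~\eqref{eq:kappa} with $n-i>m$ add up to at most $\theta_1/(4L)$. The other terms form the ratio~\eqref{eq:kappa} of a landing of length at most $m$. The triples $(t,\delta,x)$ giving landings of a given length form a compact set on which this ratio is continuous. The ratio is at most $\theta_1/(2L)$ when $t=0$, and hence at most $3\theta_1/(4L)$ for small $t$.
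\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:outside}]
Parts (a) and (b) follow from Lemma~\ref{lem:scales} with $\delta=\delta'=\eps$.

Call $s<n$ a \emph{record} if $\rho(y_s)\le\delta_0$ and $\rho(y_s)\le\rho(y_i)$ for all $i<s$. Then $(y,s)$ is a $\delta$-landing for $\delta=\rho(y_s)$, with $Q_s^\delta=P_s$ and $D_{s+1}=\delta P_s$. By~\eqref{eq:small}, $P_s$ at least doubles from each record to the next.

Call $(y,n)$ \emph{admissible} if, for some $\delta'\ge\eps$, we have $\dist(y,f(\Crit))\le2\delta'$ and $\rho(y_i)>\delta'$ for all $i<n$. In this case~\eqref{eq:dich} shows that each record satisfies $D_{s+1}\ge\delta'P_s\ge L$ or $1/D_{s+1}\le w_s$. Hence
\begin{equation}\label{eq:records}
\sum_{s\text{ a record}}1/D_{s+1}\le2/L+1/(KL)\le3/L.
\end{equation}

Cut the orbit $y_0,\dots,y_n$ just after each record. Ma\~n\'e's theorem at scale $\delta_0$ gives $D_i\ge\chi_0e^{\chi_0i}$ on the first piece, with $\chi_0$ independent of $\eps$. The piece following a record $s$ is shorter than the whole orbit and is admissible, with $\delta'=\rho(y_s)$. Since $3/L\le1/2$, induction on $n$ gives
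$$\sum_{i\le n}1/D_i(y)\le H:=2\sum_{i\ge0}\chi_0^{-1}e^{-\chi_0i}\quad\text{for all admissible }(y,n).$$

To prove (c), keep this $H$ and repeat the cutting, using Lemma~\ref{lem:scales} with a larger value of $L$ for which $3H/L\le\sigma/4$. By~\eqref{eq:records}, the pieces after the first contribute at most $\sigma/4$. On the first piece the terms $1/D_i(y)$ decay exponentially, uniformly in $\eps$, and each tends to $1/D_i^c(0)$ as $\eps\to0$. So this piece contributes at most $W_c+\sigma/4$ for small $\eps$.

For (d), $y$ is arbitrary. At each record $D_{s+1}\ge\eps P_s$, and at the first one $P_s\ge\chi_0$. The original cutting therefore gives
$$\sum_{i\le n}1/D_i(y)\le\Gamma:=H+2H/(\eps\chi_0).$$
Apply this to each $y_i$. The tails $S_i=\sum_{i\le j\le n}1/D_j(y)$ then satisfy $S_i\le\Gamma(S_i-S_{i+1})$, so $1/D_n(y)=S_n\le\Gamma(1-1/\Gamma)^n$.
\end{proof}

\subsection{Jumps control depths}
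For the rest of this section fix $R\geq3$, then $L$ large in terms of $R$ and the family, then $\eps$ small, and let $t\in\Omega(\eps,R)$. Write $U=U_\eps$ and $Q_n=Q_n^\eps$. The letters (a)--(d) refer to Proposition~\ref{pro:outside}.

A \emph{return} of $x$ is a time $n$ with $x_n\in U$. The \emph{depth} $q(x)$ is $\log(r_c(\eps)/d(x))$ on the component of $U$ containing $c$, and is $0$ off $U$. Put $T_n(x)=\sum_{i<n}q(x_i)$. At a return,
$$P_n=e^{q(x_n)}Q_n,\qquad\rho(x_n)\ge\eps e^{-\ell q(x_n)}.$$

\begin{pro}\label{pro:depth}
For every $n\ge0$, the parameter $t$ is $n$-tame and
\begin{equation}\label{eq:total}
T_{n+1}(v)\le4\eta(\lambda_n(v)+1)\quad\text{for all }v\in f_t(\Crit).
\end{equation}
Moreover, $f_t$ satisfies (CE).
\end{pro}

We first chain the estimates of Proposition~\ref{pro:outside} along an orbit.

\begin{lem}\label{lem:chain}
Let $s_1<s_2<\cdots$ be the returns of a point $y\in f_t(U)$. As long as $T_{s_k}<\infty$, the numbers $Z_k=\eps Q_{s_k}e^{\ell T_{s_k}}$ satisfy
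$$Z_k\ge\max\big(L^k,e^{\chi'(s_k+1)}\big),\qquad B_{s_k}\le4Z_k/L,$$
where $\chi'=\chi'(\eps)>0$.
\end{lem}
\begin{proof}
Put $s_0=-1$ and $\Lambda_k=\eps Q_{s_k}/D_{s_{k-1}+1}$. By (b) and (d),
$$\Lambda_k\ge\max\big(L,\eps\chi e^{\chi(s_k-s_{k-1}-1)}\big)\ge e^{\chi'(s_k-s_{k-1})}$$
for a suitable $\chi'$. We have $Z_1=\Lambda_1$ and
$$Z_{k+1}=\Lambda_{k+1}D_{s_k+1}e^{\ell T_{s_k+1}}\ge\Lambda_{k+1}\,\eps P_{s_k}e^{\ell T_{s_k}}\ge\Lambda_{k+1}\max(Z_k,\eps P_{s_k}).$$
This gives the first assertion. Together with (a), it also gives $B_{s_k}\le\sum_{j\le k}2Z_j/L\le4Z_k/L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:depth}]
Assume tameness and~\eqref{eq:total} at all times less than $n$, and fix $v=f_t(c)$. Quantities written without an argument refer to the orbit of $v$.

\smallskip\noindent\emph{Step 1: tameness.}
At a return $s_k<n$, Lemma~\ref{lem:chain} gives $\lambda_{s_k}+1\le\log Z_k$. By the induction hypothesis,
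\begin{equation}\label{eq:growth}
D_{s_k+1}\ge Z_ke^{-\ell T_{s_k+1}}\ge Z_k^{1-4\eta\ell}\ge Z_k^{1/2}.
\end{equation}
Applying (c) between returns, we obtain
$$\sum_{i\le n}1/D_i\le W_c+\sigma/2+W\sum_{k\ge1}L^{-k/2}\le W_c+\sigma.$$
Thus $t$ is $n$-tame. By~\eqref{eq:J1}, every critical value of $f_t$ now satisfies
\begin{equation}\label{eq:jumps}
\sum_{i\le m,\ \lambda_{i+1}-\lambda_i\ge R}(\lambda_{i+1}-\lambda_i)\le\eta(\lambda_m+1)\qquad(m\le n).
\end{equation}
In particular $v_n\notin\Crit$.

\smallskip\noindent\emph{Step 2: binding.}
Let $j\le n$ be a return, with $v_j$ near $c'\in\Crit$. Put $q=q(v_j)$, $\Delta=\rho(v_j)$, $y=v_{j+1}$ and $v'=f_t(c')$, so that $|y-v'|\le\Delta$. Let $p$ be the largest integer in $[0,n-j]$ with $\Delta A_p(v')\le\theta$. Since $\eps/\Delta\le e^{\ell q}$, we have $\lambda_p(v')+1\le\ell q+2$.

Lemma~\ref{lem:dist} applies to $v'$ and $y$ up to time $p$. For $i<p$ the depths of $y_i$ and $v_i'$ differ by at most $|\log(d(y_i)/d(v_i'))|$. So the induction hypothesis for $v'$ yields
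\begin{equation}\label{eq:bound}
T_p(y)\le4\eta(\ell q+2)+\frac12\le\frac{2q}{5\ell}+2.
\end{equation}

Let $j^+$ be the first return of $v$ later than $j+p$. If $j^+\le n$, define the \emph{loss} $\omega$ by
\begin{equation}\label{eq:loss}
\sum_{j\le i<j^+}P_i=e^{\omega-R-3}Q_{j^+}.
\end{equation}
We claim that $\omega\le q/2$. Put $m=j^+-j-1\ge p$. Since $p<n-j$, we have $\Delta A_{p+1}(v')>\theta$. By~\eqref{eq:jumps}, $\lambda_{p+1}(v')-\lambda_p(v')\le R+1+q/10$. With $C_1=e^{R+2}/\theta$, it follows that
$$\eps/\Delta\le B_{p+1}(v')/\theta\le C_1e^{q/10}B_p(v')\le4C_1e^{q/10}B_m(y).$$
As $T_m(y)=T_p(y)$, Lemma~\ref{lem:chain} and~\eqref{eq:bound} give
$$e^{\omega-R-3}=\frac{\eps/\Delta+\eps A_m(y)}{\eps Q_m(y)}\le5C_1e^{q/10}\cdot\frac4Le^{\ell T_p(y)}\le\frac{20C_1e^{2\ell}}L\,e^{q/2}.$$
The claim follows because $L$ is large.

\smallskip\noindent\emph{Step 3: telescoping.}
The \emph{free returns} are $j_1=s_1$ and $j_{k+1}=j_k^+$. Consider those which are at most $n$; if there are none, then $T_{n+1}=0$. Let $q_k,p_k,\omega_k$ be their data from Step~2, and put
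$$g_k=\log(\eps P_{j_k}/B_{j_k})-R-1.$$
Since $B_{j_k+1}>\eps P_{j_k}$, we have
\begin{equation}\label{eq:gjump}
\lambda_{j_k+1}-\lambda_{j_k}\ge R+g_k.
\end{equation}
Lemma~\ref{lem:chain} gives $g_1\ge1+q_1$. By~\eqref{eq:loss},
$$B_{j_{k+1}}\le(1+e^{-g_k})\,\eps\sum_{j_k\le i<j_{k+1}}P_i=(1+e^{-g_k})\,e^{\omega_k-q_{k+1}-R-3}\,\eps P_{j_{k+1}}.$$
Taking logarithms gives the main inequality
\begin{equation}\label{eq:tele}
g_{k+1}-\min(g_k,0)\ge1+q_{k+1}-\omega_k.
\end{equation}
Add these inequalities to the one for $g_1$ and use $\omega_k\le q_k/2$. With~\eqref{eq:gjump} and~\eqref{eq:jumps}, we get
$$\sum_k(1+q_k/2)\le\sum_k\max(g_k,0)\le\eta(\lambda_n+1).$$
Every return up to time $n$ lies in some $[j_k,j_k+p_k]$. So~\eqref{eq:bound} gives $T_{n+1}\le\sum_k(2q_k+2)\le4\eta(\lambda_n+1)$, which completes the induction.

\smallskip
Finally, if $s_k$ is the last return before $n$, then~\eqref{eq:growth}, Lemma~\ref{lem:chain} and (d) give
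$$D_n\ge e^{\chi'(s_k+1)/2}\,\chi e^{\chi(n-s_k-1)}.$$
If there is no such return, (d) applies directly. This proves (CE).
\end{proof}

\subsection{Polynomial recurrence}
In this subsection constants may depend on $t$ and $\eps$, and $C$ may change from one occurrence to the next.

\begin{pro}\label{pro:rec}
For each $v\in f_t(\Crit)$ we have $q(v_n)\le\log n+O(\log\log n)$.
\end{pro}
\begin{proof}
By (CE), we can drop the restriction $p\le n-j$ in Step~2. This defines the free returns of the whole orbit, with $p_k=O(1+q_k)$. Let $q^*(n)$ be the largest $q_k$ with $j_k\le n$, or $0$ if there is none. By~\eqref{eq:bound}, all depths up to time $n$ are at most $q^*(n)+2$, so it suffices to bound $q^*(n)$.

By~\eqref{eq:tele}, $q_{k+1}-g_{k+1}\le\max(\omega_k,q_k-g_k)$. Since $q_1\le g_1$, it follows that
\begin{equation}\label{eq:max}
q_k-g_k\le\max(0,\omega_1,\dots,\omega_{k-1}).
\end{equation}
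As $|Df_t|$ is bounded, $\lambda_n\le T_n+O(n)$, and so $\lambda_n=O(n)$ by~\eqref{eq:total}. Now~\eqref{eq:J2}, \eqref{eq:gjump} and~\eqref{eq:max} give
\begin{equation}\label{eq:qstar}
q^*(n)\le\log n+O(\log\log n)+\max\big(\{0\}\cup\{\omega_k:j_{k+1}\le n\}\big).
\end{equation}
Since $\omega_k\le q_k/2$, this already shows that $q^*(n)=O(\log n)$. To finish, it is enough to improve the bound on the loss to $\omega_k\le C\log(p_k+2)$.

Let $j=j_k<n\le j_{k+1}$, where $j_{k+1}=\infty$ if $j_k$ is the last free return. Let $p,\Delta,v'$ be as in Step~2. Using Lemma~\ref{lem:dist} up to time $j+p+1$ and (d) afterwards, we get
\begin{equation}\label{eq:block}
\sum_{j\le i<n}P_i\le2P_j+CD_n,\qquad D_n\ge C^{-1}\Delta P_j\,D_{\min(p,n-j-1)}(v').
\end{equation}
The last factor is bounded below by (CE). The numbers $1/\Delta$ and $1/d(v_n)$ are at most $(n+2)^C$, and by~\eqref{eq:max} so is $A_j/P_j\le e^{-g_k}$. Hence
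$$A_{n+1}\le(n+2)^CD_n.$$
When no return precedes $n$, the same bound follows from (d) and the bound on $1/d(v_n)$. So it holds for all $n\geq0$ and all critical values.

Applied to $v'$ at time $p$, it gives
$$\Delta D_p(v')\ge\theta D_p(v')/A_{p+1}(v')\ge\theta(p+2)^{-C}.$$
Now take $n=j_{k+1}$ in~\eqref{eq:block}. We find $\sum_{j\le i<n}P_i\le(p+2)^CQ_n$, that is, $\omega_k\le C\log(p_k+2)$. The last term of~\eqref{eq:qstar} is therefore $O(\log\log n)$.
\end{proof}

\section{Counting in the parameter space}\label{sec:para}
We show that the jumps obey the same upper bounds as independent random variables with exponential tails. This uses only Lemmas~\ref{lem:trans} and~\ref{lem:dist}. Fix $c\in\Crit$ and omit it from the notation. All parameters lie in $[-\eps,\eps]$, with $\eps$ small.

\subsection{Prescribed jumps}
\begin{pro}\label{pro:count}
There is $C_2$, independent of $\eps$ and $R$, such that for all levels $a_1<\dots<a_m$ and all integers $r_1,\dots,r_m\ge R$,
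$$|\{X_{a_1}=r_1,\dots,X_{a_m}=r_m\}|\le2\eps\prod_{i=1}^mC_2e^{-r_i}.$$
Moreover, each $X_a$ is finite almost everywhere.
\end{pro}

\begin{lem}\label{lem:cover}
There is $C_3$, independent of $\eps$ and $R$, such that for each interval $I$ of length $\eps e^{-a}$ and each $r\ge R$, the set $I\cap\{X_a\ge r\}$ can be covered by $C_3$ intervals of length $\eps e^{-a-r}$.
\end{lem}
\begin{proof}
After cutting $I$ into a bounded number of pieces, we may assume that $I\subset[-\eps,\eps]$ and $3W|I|\le\theta\eps e^{-a-1}$. Let $t,t'\in I\cap\{X_a\ge r\}$, and let $n,n'$ be the times of their jumps from level $a$. Since $t$ is $n$-tame and $A_n(t)\le e^{a+1}/\eps$, Lemma~\ref{lem:dist} with $\Delta=3W|I|$ compares the critical orbit at $t$ with that at any point of $I$, up to time $n$. In particular
$$\lambda_n(t')\le a+2<\lambda_{n'+1}(t'),$$
so $n\le n'$. By symmetry $n=n'$.

We have $n\ge N$, because $A_{n+1}(t)\ge1/\eps$ while $A_N$ is bounded near the parameter $0$. By Lemma~\ref{lem:trans} and~\eqref{eq:M}, $|\xi_n'|\ge\sigma D_n(t)/2$ throughout $I$. On the other hand, $\eps P_n(t')\ge e^{a+r}-e^{a+1}\ge e^{a+r}/2$, so
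$$d(\xi_n(t'))\le4\eps e^{-a-r}D_n(t).$$
This confines $t'$ to at most $\#\Crit$ intervals of length $16\eps e^{-a-r}/\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:count}]
The set is empty unless $a_{i+1}\ge a_i+r_i$ for all $i<m$. Start with the cover of $[-\eps,\eps]$ by two intervals of length $\eps$. For $i=1,\dots,m$ in turn, cover each current interval by intervals of length $\eps e^{-a_i}$, which at most doubles the total length. Then apply Lemma~\ref{lem:cover} to each of them, which multiplies the total length by at most $C_3e^{-r_i}$. This proves the estimate with $C_2=2C_3$. Letting $r\to\infty$ in the lemma shows that $\{X_a=\infty\}$ is null.
\end{proof}

\subsection{Proof of the Reduced Main Theorem}
(i) Let $t\in\Omega(\eps,R)$. Proposition~\ref{pro:depth} gives (CE). Since $t$ is $n$-tame for every $n$, Lemma~\ref{lem:trans} with $t'=t$ gives $(\NV_t)$. Since $d(x)\ge e^{-q(x)}\min_cr_c(\eps)$ and the orbits of the critical values avoid $\Crit$, Proposition~\ref{pro:rec} gives (SPR), in the form stated after the Main Theorem.

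(ii) By Proposition~\ref{pro:count}, the set $\{X_a>\log a+2\log\log a\}$ has measure $O(\eps/(a\log^2a))$. So~\eqref{eq:J2} holds almost everywhere, by the Borel--Cantelli lemma.

To treat~\eqref{eq:J1}, put $Y_k=\sum_{a<k}X_a$ and $\zeta=C_2\sum_{r\ge R}e^{-r/2}$. Almost everywhere,
$$e^{Y_k/2}\le\prod_{a<k}\Big(1+\sum_{r\ge R}e^{r/2}\mathbf 1_{\{X_a=r\}}\Big).$$
Expanding the product and applying Proposition~\ref{pro:count} to each term, we obtain
$$\frac1{2\eps}\int_{-\eps}^{\eps}\big(e^{Y_k/2}-1\big)\,dt\le(1+\zeta)^k-1.$$
By Markov's inequality, summed over $k$ and over the critical points,
$$1-\frac{|\Omega(\eps,R)|}{2\eps}\le\#\Crit\sum_{k\ge1}\frac{(1+\zeta)^k-1}{e^{\eta k/2}-1}.$$
The right side does not depend on $\eps$. As $R\to\infty$ we have $\zeta\to0$, so it tends to $0$ by dominated convergence. \qed

\end{document}
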